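\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Geometrodynamics across the Singular Surface\\ between Jordan and Einstein frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For gravity with a conformally coupled scalar field, the map from the Jordan to the Einstein frame degenerates where $\phi^2=6$. We study this map without spherical symmetry. It is canonical on the extended phase space with no gauge fixing, and so is a companion map which remains regular at $\phi=\sqrt6$. With the latter we prove that the singular surface of a globally hyperbolic stationary solution is a conformal mirror. Ergoregions are allowed in the axisymmetric case. It follows that the Bocharova-Bronnikov-Melnikov-Bekenstein (BBMB) solution is the only asymptotically flat solution of this kind on $\mathbb R^2\times S^2$ which reaches $\phi^2=6$. Uniqueness holds on both sides of the singular surface, needs no condition at the horizon, and excludes rotation. The topological hypothesis cannot be dropped: we construct exact static, asymptotically flat solutions without struts in which a BBMB-type horizon is surrounded by any number of toroidal horizons.
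\end{abstract}

\section{Introduction}

The Hamiltonian treatment of gravity rests on Dirac's theory of constraints \cite{Dirac} and on the $3+1$ splitting of Arnowitt, Deser and Misner (ADM) \cite{ADM}. For a scalar-tensor theory it can be set up in the Jordan frame (JF), where the scalar field multiplies the curvature, or in the Einstein frame (EF), where it does not. Since the work of Dicke \cite{Dicke} it has been debated how far the Weyl rescaling between the two frames is an equivalence.

The rescaling is canonical if lapse and shift are treated as multipliers \cite{Garay,Deruelle}. On the extended phase space, where they have their own momenta, Gionti and Galaverni obtained a canonical map only after gauge fixing \cite{GG23}. Tavakoli and Lewandowski \cite{TL} also find that the standard map is not canonical there, while leaving room for a compensating change of the momenta.

Our starting point is the analysis by Galaverni and Gionti \cite{GG25} of the conformally coupled scalar field in spherical symmetry. Besides the gauge-fixed canonical map, they examine one pair of static solutions. The Fisher-Janis-Newman-Winicour (FJNW) naked singularity \cite{FJNW} is sent to the BBMB black hole \cite{BBM,Bekenstein}, but covers it only outside the surface $\phi^2=6$, where the conformal factor vanishes. Continuation through such surfaces was characterized by Bronnikov for static spherical solutions \cite{Bronnikov}.

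The same surface obstructs the black hole uniqueness problem. BBMB is known to be unique among static spherical black holes with non-constant scalar field \cite{XZ}. Without spherical symmetry, the strongest result known to us is that of Tomikawa, Shiromizu and Izumi \cite{TSI1,TSI2}, see also \cite{Shinohara}. They show that a static solution agrees with BBMB \emph{outside} the surface $\phi^2=6$, provided that only one of the values $\pm\sqrt6$ occurs and that there is no horizon outside that surface. In \cite{TSI2} they leave open the inner region, the occurrence of both signs, and the coexistence of the singular surface with horizons. Bhattacharya and Maeda \cite{BM} asked whether BBMB can rotate, and found an obstruction at $\phi^2=6$ for slow rotation under a separability assumption.

In this paper we drop spherical symmetry and obtain the following results.
\begin{enumerate}
\item The map between the frames is canonical without gauge fixing, as is a map to a third frame which is regular at $\phi=\sqrt6$ (Proposition~\ref{prop:can}). This step is elementary.
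\item The singular surface of a globally hyperbolic stationary solution is a mirror. In particular the two signs cannot both occur (Theorem~\ref{thm:mirror}).
\item On the spatial topology $\mathbb R\times S^2$ used in \cite{GG25}, BBMB is unique all the way to its horizon, and it cannot rotate (Theorem~\ref{thm:unique}).
\item The singular surface can coexist with further horizons. This gives static equilibria with arbitrarily many black rings (Theorem~\ref{thm:rings}).
\end{enumerate}

The plan is as follows. Section~\ref{sec:ADM} contains the ADM analysis. Section~\ref{sec:S} describes the singular surface, first in general and then for stationary systems. Section~\ref{sec:unique} proves uniqueness, and Section~\ref{sec:rings} constructs the new solutions. Section~\ref{sec:concl} concludes, and two technical steps are given in the appendices. We set $G=c=1$ and use the signature $(-,+,+,+)$. Solutions are $C^\infty$, and manifolds are connected.

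\section{ADM analysis in the Jordan, Einstein and regular frames}
\label{sec:ADM}

We first introduce the three frames, and then show that they are canonically related.

\subsection{The three frames}

The JF Lagrangian is
\begin{equation}
16\pi\mathcal L_{JF}=\sqrt{-g}\left[(1-\Phi^2)\,{}^{(4)}R-6\,g^{\mu\nu}\partial_\mu\Phi\,\partial_\nu\Phi\right],
\qquad \Phi\equiv\phi/\sqrt6 .
\label{LJF}
\end{equation}
It is even in $\Phi$, and its field equations imply ${}^{(4)}R=0$ and $\Box\Phi=0$. Where $\Phi^2<1$, the EF fields $\widetilde g=(1-\Phi^2)g$ and $\widetilde\phi=\sqrt6\tanh^{-1}\Phi$ obey
\begin{equation}
\widetilde R_{\mu\nu}=\partial_\mu\widetilde\phi\,\partial_\nu\widetilde\phi ,\qquad \widetilde\Box\widetilde\phi=0 .
\label{EFeq}
\end{equation}

On the larger set $\Phi>-1$ we define the \emph{regular frame} (RF) by
\begin{equation}
\widehat g=(1+\Phi)^2g,\quad f=\frac{1-\Phi}{1+\Phi};
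\qquad\qquad
g=\frac{(1+f)^2}{4}\,\widehat g,\quad \Phi=\frac{1-f}{1+f}.
\label{RF}
\end{equation}
The singular surface $S=\{\Phi=1\}$ becomes $\{f=0\}$. For $f>0$ we have $\widetilde g=f\widehat g$ and $\widetilde\phi=-\sqrt{3/2}\,\ln f$. The transformation law of the scalar curvature gives
\[
\sqrt{-\widehat g}\,f\,{}^{(4)}\widehat R=\sqrt{-g}\left[(1-\Phi^2)\,{}^{(4)}R-6(1-\Phi)\Box\Phi\right],
\]
which differs from \eqref{LJF} by a divergence. For $\Phi>-1$, \emph{including on $S$}, the JF equations are therefore equivalent to
\begin{equation}
f\widehat R_{\mu\nu}=\widehat\nabla_\mu\widehat\nabla_\nu f,\qquad \widehat\Box f=0,\qquad {}^{(4)}\widehat R=0 .
\label{RFeq}
\end{equation}

This is Brans-Dicke theory with vanishing parameter, in which continuation through $f=0$ is known for spherical wormholes \cite{BSS}. We shall use two familiar properties of \eqref{RFeq}. First, the Kaluza-Klein metric
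\begin{equation}
\mathcal G=\widehat g+f^2d\psi^2
\label{KK}
\end{equation}
is Ricci flat where $f\neq0$. Second, $f\to-f$ maps solutions to solutions. In the JF this reads $(g,\Phi)\to(\Phi^2g,1/\Phi)$, and it exchanges the two branches of Bekenstein's construction \cite{Bekenstein}.

\subsection{Canonical transformations without gauge fixing}

Let $K_{ij}=(-\dot h_{ij}+D_iN_j+D_jN_i)/2N$, and let $n=N^{-1}(\partial_t-N^i\partial_i)$ be the unit normal to the slices. In each frame the bulk ADM Lagrangian has the form
\begin{align}
16\pi\mathcal L&=\mathcal A-N\sqrt h\,Z\,g^{\mu\nu}\partial_\mu\chi\,\partial_\nu\chi ,\\
\mathcal A&=N\sqrt h\left[F\left({}^{(3)}R+K_{ij}K^{ij}-K^2\right)+2K\,n(F)-2D^2F\right].
\end{align}
Here $(\chi,F,Z)$ equals $(\phi,1-\Phi^2,1)$ in the JF, $(\widetilde\phi,1,1)$ in the EF, and $(f,f,0)$ in the RF.

Let unprimed quantities refer to the JF and primed ones to either of the other frames. Then
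\begin{equation}
N'=e^wN,\qquad N'^i=N^i,\qquad h'_{ij}=e^{2w}h_{ij},\qquad \chi=\chi(\phi),
\label{point}
\end{equation}
and $F'=e^{-2w}F$, where $e^{2w}=1-\Phi^2$ for the EF and $e^w=1+\Phi$ for the RF. We insert
\begin{gather*}
K'_{ij}=e^w\left(K_{ij}-n(w)h_{ij}\right),\qquad
{}^{(3)}R'=e^{-2w}\left({}^{(3)}R-4D^2w-2|Dw|^2\right),\\
D'^2F'=e^{-2w}\left(D^2F'+Dw\cdot DF'\right),
\end{gather*}
and find
\[
\mathcal A'=\mathcal A+6N\sqrt h\,g^{\mu\nu}\partial_\mu w\,(\partial_\nu F-F\partial_\nu w).
\]
Thus $\mathcal L'=\mathcal L$, with no divergence left over, provided that
\[
e^{2w}Z'\chi_{,\phi}^2-6w_{,\phi}\,(F_{,\phi}-Fw_{,\phi})=1 .
\]
The left side is $1/F-\Phi^2/F=1$ for the EF and $0+1$ for the RF.

We now complete \eqref{point} with
\begin{equation}
\pi'_N=e^{-w}\pi_N,\quad \pi'_i=\pi_i,\quad \pi'^{ij}=e^{-2w}\pi^{ij},\quad
\pi'_\chi=\frac{\pi_\phi-w_{,\phi}\,(2h_{ij}\pi^{ij}+N\pi_N)}{\chi_{,\phi}},
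\label{lift}
\end{equation}
where $\pi_N,\pi_i$ are conjugate to $N,N^i$. The terms in $w_{,\phi}$ cancel on substitution, so that
\[
\pi'_N\delta N'+\pi'_i\delta N'^i+\pi'^{ij}\delta h'_{ij}+\pi'_\chi\delta\chi
=\pi_N\delta N+\pi_i\delta N^i+\pi^{ij}\delta h_{ij}+\pi_\phi\delta\phi .
\]
The primary constraints $\pi_N\approx0$, $\pi_i\approx0$ are preserved, and so is $\mathcal L$. We have proved the following.

\begin{proposition}
\label{prop:can}
The map \eqref{point}, \eqref{lift} is canonical on the extended phase space, for $\Phi^2<1$ in the case of the EF and for $\Phi>-1$ in the case of the RF. Where $F\ne0$ it identifies the total Hamiltonians, up to a redefinition of the multipliers of the primary constraints.
\end{proposition}

In spherical symmetry, with spatial metric $\Lambda^2dr^2+R^2d\Omega^2$, the EF momentum is
\begin{equation}
\widetilde\pi_\phi=\left(1-\frac{\phi^2}{6}\right)\pi_\phi+\frac\phi6\left(\Lambda\pi_\Lambda+R\pi_R+N\pi_N\right).
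\end{equation}
This differs from the expression in \cite{GG25} only by the last term. That term vanishes on the primary constraints, so a comparison of Legendre maps cannot detect it. It cancels the bracket $\{\widetilde N,\widetilde\pi_\phi\}$ found there.

\section{The singular surface of the transformation}
\label{sec:S}

We show that $S$ is a mirror. This holds to all orders for solutions without any symmetry, and exactly and globally for stationary ones.

\subsection{The singular surface in general}

Assume $\Phi\not\equiv1$. We begin with an argument familiar from the static vacuum equations \cite{FM}. Along a geodesic $c$ of $\widehat g$, Eq.~\eqref{RFeq} gives the linear equation $\ddot f=\widehat R_{\mu\nu}\dot c^\mu\dot c^\nu f$. If $f$ and $df$ vanish at a point, then $f$ vanishes near it. The set of such points is therefore open and closed, hence empty. So $S$ is a smooth hypersurface on which $df\neq0$. Since the Hessian of $f$ vanishes on $S$, this hypersurface is totally geodesic and $\widehat g^{\mu\nu}\partial_\mu f\partial_\nu f$ is locally constant on it.

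Near a point where $S$ is not null we use Gaussian coordinates,
\begin{equation}
\widehat g=\varepsilon\,dx^2+\gamma_{ab}(x,y)\,dy^ady^b,\qquad \varepsilon=\pm1,\qquad f=\kappa x+O(x^2),
\label{gauss}
\end{equation}
where $\kappa\neq0$ is constant. Put $\Theta^a{}_b=\frac12\gamma^{ac}\partial_x\gamma_{cb}$, with trace $\Theta$, and let $\mathcal D$ be the connection of $\gamma_{ab}$. Equations \eqref{RFeq} imply
\begin{align}
\partial_x\left(f\,\Theta^a{}_b\right)+f\,\Theta\,\Theta^a{}_b&=\varepsilon\left(fR^a{}_b[\gamma]-\mathcal D^a\mathcal D_bf\right),\label{ev1}\\
\partial_x^2f+\Theta\,\partial_xf+\varepsilon\,\mathcal D^2f&=0.\label{ev2}
\end{align}

\begin{lemma}
\label{lem:parity}
The Taylor series of $\gamma_{ab}$ and $f$ in $x$ are determined by $\gamma_{ab}(0,y)$ and $\kappa$. The first series is even and the second is odd.
\end{lemma}

\begin{proof}
Suppose that $\gamma_{ab}$ is known through order $x^j$ and $f$ through order $x^{j+1}$, as is the case for $j=0$. Then $\Theta^a{}_b$ is known through order $x^{j-1}$. At order $x^j$, the only unknown in \eqref{ev1} is the $j$-th coefficient of $\Theta^a{}_b$, and it is multiplied by $(j+1)\kappa\neq0$. This fixes $\gamma_{ab}$ at order $x^{j+1}$. The order $x^j$ of \eqref{ev2} then fixes $f$ at order $x^{j+2}$, which completes the induction. The pair $\gamma_{ab}(-x,y)$, $-f(-x,y)$ solves the same equations with the same data, so it has the same series.
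\end{proof}

For an analytic solution, even a time-dependent one, $x\to-x$ is thus a local isometry of $\widehat g$ which reverses $f$.

\subsection{The singular surface for stationary systems}

Let $M=\mathbb R\times\Sigma$, with $\Sigma$ a manifold without boundary. For a black hole, $M$ is the open region outside the horizon. We call a solution \emph{stationary} if $\Phi$ is independent of $t$ and the metric has one of the forms
\begin{align}
\text{(I)}\qquad g&=W^2\left[-(dt+A_idx^i)^2+\bar h_{ij}dx^idx^j\right],\label{typeI}\\
\text{(II)}\qquad g&=W^2\left[-dt^2+\bar h_{ij}(dx^i-\omega\eta^idt)(dx^j-\omega\eta^jdt)\right].\label{typeII}
\end{align}
Here $W>0$, $A$, $\omega$ and the Riemannian \emph{optical metric} $\bar h$ are fields on $\Sigma$. In type I the Killing vector $\xi=\partial_t$ is timelike and no other symmetry is assumed. In type II the vector $\eta$ generates a circle action which preserves $W,\omega,\bar h,\Phi$. This type includes the usual form of a rotating black hole, and it allows ergoregions.

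We define
\begin{equation}
u=W(1+\Phi),\qquad v=W(1-\Phi),\qquad\text{so that}\qquad u+v=2W>0 .
\label{uv}
\end{equation}
Then $f=v/u$. The metrics $\widehat g$ and $\widetilde g$ are obtained by replacing $W^2$ with $u^2$ and with $uv$ in \eqref{typeI}, \eqref{typeII}. The next lemma is proved in Appendix~\ref{app:analytic}.

\begin{lemma}
\label{lem:analytic}
For a stationary solution with non-constant $\Phi$, there is an analytic structure on $\Sigma$ in which $\bar h,u,v$, and $dA$ or $\omega$, are real analytic everywhere, including where $\Phi^2=1$. Near each point with $\Phi=1$ there is a local isometry of $\bar h$ which preserves $u$ and reverses $v$.
\end{lemma}

To make this reflection global we need completeness, which follows from causality by a standard argument.

\begin{lemma}
\label{lem:complete}
If a stationary solution is globally hyperbolic, then $\bar h$ is complete.
\end{lemma}

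\begin{proof}
Otherwise there is a unit-speed curve $c:[0,L)\to\Sigma$, with $L<\infty$, which leaves every compact set. For $\lambda<L$, follow $c$ from $0$ to $\lambda$ and then retrace it. We lift this path to a future-directed broken null curve starting at $(0,c(0))$. In type I we take $\dot t=1-A(\dot c)$. In type II we take $\dot t=1$ and rotate the path by an angle $\vartheta$ with $\dot\vartheta=\omega$.

In both cases the lift ends at time $2\lambda$. Its two end points lie in the compact set $C=[0,2L]\times O$, where $O$ is the point $c(0)$ in type I and its circle orbit in type II. All the turning points then lie in $J^+(C)\cap J^-(C)$, which is compact by global hyperbolicity. Hence $c$ stays in a compact set, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:mirror}
Consider a globally hyperbolic stationary solution in which $\Phi$ is non-constant and takes the value $1$. The universal cover of $(\Sigma,\bar h)$ has an isometry $\sigma$ with
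\begin{equation}
u\circ\sigma=u,\qquad v\circ\sigma=-v .
\label{mirror}
\end{equation}
Consequently $\Phi>0$ everywhere and $\Phi\circ\sigma=1/\Phi$. In particular the value $\phi=-\sqrt6$ does not occur.
\end{theorem}

\begin{proof}
An isometry between connected open subsets of complete, simply connected, analytic Riemannian manifolds extends to a global isometry \cite[Ch.~VI, Cor.~6.4]{KN}. By Lemmas~\ref{lem:analytic} and \ref{lem:complete}, this applies to the local reflection on the universal cover. Relations \eqref{mirror} hold on an open set, hence everywhere by analyticity. Finally $u-v=(u+v)\circ\sigma>0$, and $\Phi=(u-v)/(u+v)$.
\end{proof}

\section{Stationary solutions and uniqueness of the BBMB black hole}
\label{sec:unique}

We write the static solutions of \cite{GG25} in the RF, and then show that BBMB has no stationary deformation with the same topology.

\subsection{The FJNW and BBMB solutions in the RF}

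For $m>0$ consider
\begin{equation}
\widehat g=-dt^2+\left(1+\frac m{\bar r}\right)^4\left(d\bar r^2+\bar r^2d\Omega^2\right),\qquad
f=\frac{\bar r-m}{\bar r+m},\qquad 0<\bar r<\infty .
\label{bridge}
\end{equation}
The spatial metric is the complete two-ended Schwarzschild slice of mass $2m$, and $f$ is its static potential, so \eqref{RFeq} holds. On the half $\bar r>m$, the metric $f\widehat g$ is the FJNW solution with parameters $\gamma=1/2$ and $b=4m$ in the notation of \cite{GG25}. On the whole slice, \eqref{RF} and $\rho=\bar r+m$ give the BBMB solution
\begin{equation}
g=-\left(1-\frac m\rho\right)^2dt^2+\left(1-\frac m\rho\right)^{-2}d\rho^2+\rho^2d\Omega^2,\qquad
\Phi=\frac{m}{\rho-m},\qquad\rho>m .
\label{BBMB}
\end{equation}
Here $\sigma$ is $\bar r\to m^2/\bar r$. This is the Couch-Torrence inversion \cite{CT}, which exchanges the horizon with infinity. Theorem~\ref{thm:mirror} shows that such an inversion is forced by the field equations.

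\subsection{The uniqueness theorem}

An end of $\Sigma$ is \emph{asymptotically flat} if it has Cartesian coordinates in which $\bar h_{ij}-\delta_{ij}$, $W-1$, $\Phi$, and $A_i$ or $r\omega$, are $O(1/r)$, each derivative gaining a factor $1/r$. In type II we also require $\eta=O(r)$.

An end is a \emph{regular horizon} if the part of $M$ above it can be written as $\mathbb R\times(0,x_0)\times S^2$ in such a way that $g$ extends smoothly to a null hypersurface $x=0$. Here $\xi$ generates the first factor, and the coordinate $x\in(0,x_0)$ is invariant under the symmetries. No condition is placed on $\phi$ at $x=0$.

\begin{theorem}
\label{thm:unique}
Consider a globally hyperbolic stationary solution, of type I or II, with $\Sigma\cong\mathbb R\times S^2$ and with an asymptotically flat end.
\begin{enumerate}
\item[(a)] If $\phi^2\geq6$ at some point, then, up to the sign of $\phi$, the solution is the whole BBMB exterior \eqref{BBMB}. Nothing is assumed about the second end.
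\item[(b)] If $\phi^2<6$ everywhere and the second end is a regular horizon, then $\phi\equiv0$ and $g$ is a vacuum metric.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
After a change of sign, $\Phi=1$ somewhere.

\emph{Step 1: the mirror removes the unknown end.} Since $\Sigma$ is simply connected, the isometry $\sigma$ of Theorem~\ref{thm:mirror} acts on $\Sigma$ and permutes its two ends. Let $E$ be an open neighbourhood of the flat end on which $v>0$. Then $v<0$ on $\sigma(E)$, so $\sigma(E)$ is a neighbourhood of the other end. It follows that $\{v\geq0\}\setminus E$ is compact.

Let $\mathcal U$ be the component of $\{v>0\}$ which contains the flat end. Its closure is the union of that end and a compact set. Its boundary is smooth, compact and non-empty, with $v=0$ and $dv\neq0$. In $\mathcal U$ we have $0<\Phi<1$, so the EF is available.

\emph{Step 2: there is no rotation.} We use an integral argument of the Lichnerowicz type, cf.\ \cite{SW}. If a Killing vector $\zeta$ of $\widetilde g$ preserves $\widetilde\phi$, then \eqref{EFeq} gives $\widetilde R_{\mu\nu}\zeta^\nu=0$, that is
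\begin{equation}
d*d\zeta^\flat=0,\qquad \zeta^\flat=\widetilde g(\zeta,\cdot).
\label{komar}
\end{equation}
The Hodge dual of a two-form is conformally invariant, so it can be computed with the metric in square brackets in \eqref{typeI} or \eqref{typeII}.

In type I we take $\zeta=\xi$, with $\xi^\flat=-uv(dt+A)$, and put $\mathcal F=dA$. In type II we take $\zeta=\eta$; the contraction of $d\eta^\flat$ with the normal $\xi+\omega\eta$ is $uv|\eta|^2d\omega$. With norms and derivative $\bar D$ taken with respect to $\bar h$, Eq.~\eqref{komar} gives
\begin{equation}
\text{(I)}\quad \bar D_i\left(uv\,\mathcal F^{ij}\right)=0,\qquad\qquad
\text{(II)}\quad \bar D_i\left(uv\,|\eta|^2\bar D^i\omega\right)=0 .
\end{equation}
We multiply by $A_j$ or by $\omega$ and integrate over $\mathcal U$. The term on $\partial\mathcal U$ vanishes because $v=0$, and the term on a large sphere is $O(1/r)$. Hence
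\[
\int_{\mathcal U}uv\,\mathcal F_{ij}\mathcal F^{ij}=0\qquad\text{or}\qquad\int_{\mathcal U}uv\,|\eta|^2|\bar D\omega|^2=0 .
\]
So $\mathcal F=0$, or $\omega=0$ by its decay. This holds in $\mathcal U$ and, by analyticity, in all of $\Sigma$. A closed form $A$ is exact and can be absorbed in $t$. The solution is therefore static.

\emph{Step 3: $u\equiv1$.} This step follows \cite{TSI1,TSI2}. For a static solution, \eqref{komar} with $\zeta=\xi$ reads $\bar D^2(uv)=0$. The scalar equation reads $\bar D_i(v\bar D^iu-u\bar D^iv)=0$. Their sum gives $\bar D_i(v\bar D^iu)=0$. Multiplying by $u-1$ and integrating as before, we get $\int_{\mathcal U}v|\bar Du|^2=0$. Thus $u=1$ in $\mathcal U$, and in $\Sigma$ by analyticity.

\emph{Step 4: identification of the solution.} We now have $\widehat g=-dt^2+\bar h$ and $f=v$. Equations \eqref{RFeq} become the static vacuum equations
\[
v\bar R_{ij}=\bar D_i\bar D_jv,\qquad \bar D^2v=0 .
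\]
The vacuum uniqueness theorem \cite{Israel,BMA,Chrusciel99} concerns a solution of these equations on the union of a compact set and one asymptotically flat end. It states that if $v>0$ in the interior, $v\to1$ at infinity, and $v=0$ on a non-empty compact boundary, then the solution is the exterior of a Schwarzschild slice of positive mass.

Hence $(\mathcal U,\bar h,v)$ is the half $\bar r>m$ of \eqref{bridge}. Both $(\Sigma,\bar h)$ and the full slice in \eqref{bridge} are complete, simply connected and analytic. The isometry therefore extends to all of $\Sigma$ \cite{KN}, and it carries $v$ to $f$ by analyticity. Returning to the JF gives \eqref{BBMB}.
\end{proof}

\begin{proof}[Proof of (b)]
This is a no-hair argument of the usual kind, cf.\ \cite{Zannias}. Let $\chi_\delta$ equal $\ln(x/\delta^2)/\ln(1/\delta)$ for $\delta^2<x<\delta$. Extend it by $0$ towards the horizon and by $1$ on the rest of $\Sigma$. We integrate over $\Sigma$ with the measure obtained by contracting $\xi$ into the volume form of $g$, which is smooth up to $x=0$. Since $x=0$ is null, $g^{xx}=O(x)$, and so $\int(\nabla\chi_\delta)^2=O(1/|\ln\delta|)$.

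The gradients of $\Phi$ and $\chi_\delta$ are orthogonal to the timelike vector $\xi$ (type I) or $\xi+\omega\eta$ (type II), so the Cauchy-Schwarz inequality applies to them. Multiplying $\Box\Phi=0$ by $\chi_\delta^2\Phi$ and using $\Phi^2<1$, we obtain
\[
\int\chi_\delta^2(\nabla\Phi)^2\leq4\int\Phi^2(\nabla\chi_\delta)^2\longrightarrow0\qquad(\delta\to0).
\]
Hence $\Phi$ is constant, and it vanishes because it does so at infinity.
\end{proof}

Within this class, a black hole with a regular horizon is thus either a vacuum black hole or BBMB. Rotating solutions with a non-trivial scalar field, such as those generated in \cite{Astorino}, must violate one of the hypotheses.

\section{Static solutions with several horizons}
\label{sec:rings}

Step 1 above used the fact that $\Sigma$ has only two ends. We now show that uniqueness fails otherwise. We start from singular solutions in the EF and glue each of them to its mirror image.

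\subsection{Static solutions in the EF}

Choose points $a_0<a_1<\dots<a_n$ on the $z$ axis. Label the intervals $(a_j,a_{j+1})$ alternately $H$ and $S$, with at least one $S$. Let $\ell_H$ and $\ell_S$ be the total lengths of the two kinds.

Let $\epsilon^H_j$ equal $1$ if $(a_j,a_{j+1})$ is labelled $H$, and $0$ otherwise. Define $\epsilon^S_j$ in the same way, and put $\epsilon_j=\epsilon^H_j+\epsilon^S_j$. All three vanish for $j=-1$ and $j=n$, where $a_{-1}=-\infty$ and $a_{n+1}=\infty$. For $0\le i,j\le n$ we set
\begin{equation}
\alpha_j=\epsilon^H_j-\epsilon^H_{j-1},\qquad \beta_j=\epsilon^S_j-\epsilon^S_{j-1},\qquad
c_{ij}=\alpha_i\alpha_j+\beta_i\beta_j+\tfrac12(\alpha_i\beta_j+\alpha_j\beta_i).
\end{equation}
The pair $(\alpha_j,\beta_j)$ is one of $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$, and sums of $\alpha_j$ or $\beta_j$ telescope. Therefore
\begin{equation}
c_{jj}=1,\qquad \sum_ic_{ij}=0,\qquad \sum_{i,l>j}c_{il}=\epsilon_j .
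\label{csum}
\end{equation}

In Weyl coordinates $(\varrho,z,\varphi)$ let
\[
R_j=\sqrt{\varrho^2+(z-a_j)^2},\qquad \mu_j=R_j-(z-a_j),\qquad X_{ij}=\varrho^2+\mu_i\mu_j ,
\]
and define, with $u,f>0$,
\begin{gather}
u^2=\prod_j\mu_j^{\alpha_j},\qquad f^2=\prod_j\mu_j^{\beta_j},\qquad e^{2k}=\prod_{i,j}X_{ij}^{-c_{ij}},\label{ufk}\\
\widehat g=-u^2dt^2+\frac{1}{u^2f^2}\left[e^{2k}(d\varrho^2+dz^2)+\varrho^2d\varphi^2\right].\label{weyl}
\end{gather}
Appendix~\ref{app:weyl} verifies that $\widetilde g=f\widehat g$ and $\widetilde\phi=-\sqrt{3/2}\,\ln f$ solve \eqref{EFeq} for $\varrho>0$. The EF scalar field diverges on the $S$ intervals. For $n=1$ this is the FJNW solution with $\gamma=1/2$, whose rod structure is given in \cite{BCC}.

The local form \eqref{ufk}, \eqref{weyl} is known: its lift \eqref{KK} is a five-dimensional sequence of Kaluza-Klein bubbles and black holes \cite{ER,EH,EHO}. What is new, to our knowledge, is the four-dimensional space-time built from it below. The five-dimensional balance conditions, which come from the common period of $\psi$, are not needed for it.

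\subsection{Static solutions in the JF: black rings around a BBMB horizon}

Take two copies of \eqref{weyl}, with $f>0$ on the first and $f<0$ on the second. Glue them along the $S$ intervals, and pass to the JF by \eqref{RF}.

\begin{theorem}
\label{thm:rings}
For every choice of the $n$ interval lengths, this gives a static, analytic, globally hyperbolic JF solution without conical singularities. It has one asymptotically flat end, with mass $\ell_H/2+\ell_S/4$. It is bounded by the following Killing horizons, across which $g$ extends analytically:
\begin{enumerate}
\item[(i)] a degenerate round sphere of radius $\ell_S/4$, at which $\phi$ has a simple pole, as in BBMB;
\item[(ii)] a non-degenerate torus for each $H$ interval lying between two $S$ intervals;
\item[(iii)] a non-degenerate sphere for each $H$ interval at an end of the sequence.
\end{enumerate}
The scalar field is analytic on the horizons (ii) and (iii).
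\end{theorem}

\begin{proof}
For $\varrho>0$ all the fields are analytic. We must examine $\varrho=0$ and the two infinities.

\emph{Step 1: local form at $\varrho=0$.} In the strip $a_{j-1}<z<a_{j+1}$ put
\[
\varrho=pq,\qquad z-a_j=\tfrac12(q^2-p^2),\qquad p,q\geq0 .
\]
Then $\mu_j=p^2$ and $d\varrho^2+dz^2=(p^2+q^2)(dp^2+dq^2)$. The edge $p=0$ is the interval above $a_j$, and $q=0$ is the interval below it. Write $\simeq$ for equality up to a positive analytic function of $(p^2,q^2)$.

For $i>j$ we have $\mu_i\simeq1$. For $i<j$ we have $\mu_i=\varrho^2/(R_i+z-a_i)\simeq p^2q^2$. Hence, for $i\leq l$,
\[
X_{il}\simeq
\begin{cases}
p^2q^2 & i<j,\\
p^2(p^2+q^2) & i=l=j,\\
p^2 & i=j<l,\\
1 & i>j .
\end{cases}
\]
With \eqref{csum} this gives
\[
u^2\simeq p^{2\epsilon^H_j}q^{2\epsilon^H_{j-1}},\qquad
f^2\simeq p^{2\epsilon^S_j}q^{2\epsilon^S_{j-1}},\qquad
e^{2k}\simeq\frac{p^{2\epsilon_j}q^{2\epsilon_{j-1}}}{p^2+q^2},
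\]
and therefore
\begin{equation}
\widehat g=-u^2dt^2+\mathcal E\,(dp^2+dq^2)+\mathcal X\,d\varphi^2,\qquad
\mathcal E\simeq1,\qquad \mathcal X\simeq p^{2(1-\epsilon_j)}q^{2(1-\epsilon_{j-1})}.
\label{corner}
\end{equation}
Exactly one of $f^2,u^2,\mathcal X$ contains the factor $p^2$, and a different one contains $q^2$.

\emph{Step 2: the three kinds of edge.} We describe the edge $p=0$; the edge $q=0$ is treated in the same way.

On an $S$ interval $f\simeq p$. The gluing consists in letting $p$ take negative values, and both $\widehat g$ and $f$ remain analytic.

On an $H$ interval $u^2/(p^2\mathcal E)=\kappa_H^2$ at $p=0$, where $\kappa_H=\lim_{\varrho\to0}u^2|f|e^{-k}/\varrho>0$. There $\varrho\,\partial_\varrho\ln u\to1$ and $\varrho\,\partial_\varrho\ln|f|\to0$. Equation \eqref{kz} then gives $\partial_zk\to\partial_z\ln(u^2|f|)$, so $\kappa_H$ is constant. Thus
\[
-u^2dt^2+\mathcal E\,dp^2=\mathcal E\,(dp^2-\kappa_H^2p^2dt^2)+\mathcal B\,(p^2dt)^2 ,
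\]
with $\mathcal B$ analytic in $(p^2,q^2)$. This is analytic and non-degenerate in the Kruskal coordinates $pe^{\pm\kappa_Ht}$. The edge is a Killing horizon with surface gravity $\kappa_H$.

On the half-lines $z<a_0$ and $z>a_n$ we have $k=0$. This follows from \eqref{csum}, because $X_{il}\to\mu_i\mu_l$ on the first and $X_{il}/\varrho^2\to1$ on the second. Hence $\mathcal X/(p^2\mathcal E)=e^{-2k}=1$ at $p=0$. The preceding argument, with coordinates $p\cos\varphi$ and $p\sin\varphi$, shows that the edge is a regular axis.

All coefficients are analytic in $(p^2,q^2)$, so the extensions in $p$ and in $q$ can be made simultaneously. This covers the corners $p=q=0$.

An $H$ interval between two $S$ intervals sweeps out an annulus in each copy, and the two annuli join into a torus. An $H$ interval at an end of the sequence sweeps out a disc, and the two discs join into a sphere.

\emph{Step 3: return to the JF.} By \eqref{ratio}, $f^2$ is a non-empty product of factors smaller than one, also at $\varrho=0$. So $|f|<1$ on the doubled manifold and on these horizons. By \eqref{RF}, $g$ and $\Phi$ are analytic there and $g$ is non-degenerate. The field equations hold on the second copy by the symmetry $f\to-f$, and on the gluing surface by continuity.

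\emph{Step 4: the two infinities.} Put $\varrho=r\sin\theta$, $z=r\cos\theta$ and $x=1/r$. Equations \eqref{ratio} and \eqref{csum} show that $u^2$, $f^2$ and $k$ are analytic in $(x,\cos\theta)$ near $x=0$, with
\[
u^2=1-\ell_Hx+O(x^2),\qquad f^2=1-\ell_Sx+O(x^2),\qquad k=O(x^2).
\]
Let $\mathcal M=\ell_H/2+\ell_S/4$. On the first copy $f\to1$, and
\[
g_{tt}=-1+\frac{2\mathcal M}r+O(r^{-2}),\qquad g_{ij}=\Big(1+\frac{2\mathcal M}r\Big)\delta_{ij}+O(r^{-2}),\qquad \Phi=\frac{\ell_S}{4r}+O(r^{-2}).
\]
This is the asymptotically flat end.

On the second copy $f\to-1$. We can write $e^{2k}/(u^4f^2)=(1+2\mathcal Mx)^2+x^2\Xi$ with $\Xi$ analytic. Setting $t=\tau+r+2\mathcal M\ln r$, we obtain
\begin{equation}
g=\left(\frac{1-|f|}{2x}\right)^2\left\{u^2\left[-x^2d\tau^2+2(1+2\mathcal Mx)\,d\tau\,dx+\Xi\,dx^2\right]
+\frac{e^{2k}d\theta^2+\sin^2\theta\,d\varphi^2}{u^2f^2}\right\}.
\end{equation}
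The prefactor is analytic and equals $(\ell_S/4)^2$ at $x=0$. The angular part is analytic on the sphere, because $k$ vanishes at $\cos\theta=\pm1$ and is therefore divisible by $\sin^2\theta$. So $g$ is analytic and non-degenerate at $x=0$. This hypersurface is null, and $g(\xi,\xi)$ has a double zero on it. It is the horizon (i), and $\Phi=(1+|f|)/(1-|f|)$ has a simple pole there.

\emph{Step 5: causality.} The optical metric is the spatial part of $\widehat g/u^2$. It is asymptotically Euclidean at both infinities, and it is bounded below by a multiple of $dp^2/p^2$ near each $H$ interval. It is therefore complete, and a static space-time with complete optical metric is globally hyperbolic.
\end{proof}

The simplest example with a ring is the sequence $S,H,S$, for which
\begin{equation}
u^2=\frac{\mu_1}{\mu_2},\qquad f^2=\frac{\mu_0\mu_2}{\mu_1\mu_3},\qquad
e^{2k}=\frac{X_{01}X_{23}X_{03}^2X_{12}^2}{X_{02}X_{13}X_{00}X_{11}X_{22}X_{33}} .
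\end{equation}
This is a three-parameter family of static ``black Saturns'' in four dimensions. The sequence $S,H$ gives two spherical black holes in equilibrium.

\subsection{Comparison between JF and EF}

The EF covers only the first copy. There the horizons are annuli or discs which end on singularities of $\widetilde\phi$. In the JF these singularities are regular hypersurfaces, and the horizons close up behind them. The singular transformation thus changes the topology of the horizons, in addition to the change in curvature singularities noted in \cite{GG25}.

Hawking's topology theorem \cite{Hawking} is not contradicted, because it assumes an energy condition which the conformal scalar field need not satisfy. Half of each ring lies in the region $\phi^2>6$, where the effective gravitational constant is negative. Related equilibria have been found numerically with other matter, namely pairs of black holes with a scalar potential \cite{HR} and five-dimensional rings with a phantom field \cite{KKR}. The solutions above are exact, and they use only the Lagrangian \eqref{LJF}.

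\section{Conclusions}
\label{sec:concl}

The canonical equivalence of JF and EF requires neither spherical symmetry nor gauge fixing. Its actual limit is the surface $\phi^2=6$, which can be studied in a third, canonically related frame. In that frame the surface is a mirror.

For globally hyperbolic stationary solutions, this answers the three questions left open in \cite{TSI2}. With topology $\mathbb R\times S^2$, the region inside the singular surface is also that of BBMB. The two signs $\phi=\pm\sqrt6$ never occur together, whatever the topology. Horizons can coexist with the singular surface, and they may be toroidal. Theorem~\ref{thm:unique} also answers the question of \cite{BM} in the negative for a single black hole of type I or II, with no assumption of slow rotation or separability.

We have not treated ergoregions without axial symmetry. For smooth time-dependent solutions we have proved the reflection property only to all orders at a non-null singular surface. We make no claim about the stability of the new solutions, which share with BBMB the divergence of $\phi$ at the degenerate horizon. Whether they exhaust the static equilibria that reach $\phi^2=6$ remains open.

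\appendix

\section{Analyticity across the singular surface}
\label{app:analytic}

We prove Lemma~\ref{lem:analytic}. The idea of turning $f=0$ into an axis of rotation was used by Chru\'sciel for static vacuum horizons \cite{Chrusciel05}.

We need the following fact \cite{MzH}: a smooth Ricci-flat Lorentzian metric $\mathcal G$ with a timelike Killing vector is analytic in suitable charts. Its proof works in any dimension. In harmonic coordinates adapted to the Killing vector, the vacuum equations have the elliptic principal part $\mathcal G^{ij}\partial_i\partial_j$, and Morrey's theorem \cite{Morrey} applies. We also recall that Killing vectors of an analytic metric are analytic. Moreover, any two charts in which a metric is analytic are analytically related, as one sees by passing to normal coordinates.

Fix a point $P\in M$. By a change of sign we may assume $\Phi(P)\geq0$. Let $\zeta=\xi$ in type I and $\zeta=\xi+\omega(P)\eta$ in type II. This Killing vector is timelike near $P$ and preserves $f$.

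If $f(P)\neq0$, the fact above applies to \eqref{KK}. The vector $\partial_\psi$ is analytic, and so are its norm and its orthogonal hypersurfaces. Hence $\widehat g$ and $f$ are analytic near $P$.

If $f(P)=0$, then $\zeta$ is tangent to $S$. So $S$ is timelike, \eqref{gauss} holds with $\varepsilon=1$, and $\zeta=\zeta^a(y)\partial_a$. We choose $y^a$ to be normal coordinates of $\gamma_{ab}(0,y)$, and consider each side $\pm x\geq0$ separately. By Lemma~\ref{lem:parity} and Whitney's theorem on even functions \cite{Whitney}, on that side $\gamma_{ab}$ is a smooth function of $(x^2,y)$. Likewise $f^2=\kappa^2x^2(1+x^2e)$, with $e$ smooth in $(x^2,y)$. In the coordinates $x_1+ix_2=|x|\exp(i\kappa\psi)$, the lift \eqref{KK} becomes
\begin{equation}
\mathcal G_\pm=dx_1^2+dx_2^2+e\,(x_1dx_2-x_2dx_1)^2+\gamma_{ab}\,dy^ady^b .
\end{equation}
This metric is smooth on the axis $x_1=x_2=0$, Ricci flat by continuity, and invariant under $\zeta$. It is therefore analytic in suitable charts.

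The axis is totally geodesic, the frame $\partial_{x_1},\partial_{x_2}$ is parallel along it, and the radial lines are geodesics. So $(x_1,x_2,y)$ are Fermi coordinates, and they form an analytic chart. It follows that, on each side of $S$, $\gamma_{ab}$ and $f$ are the sums of their Taylor series at $P$. The series on the two sides coincide, since the solution is smooth. Hence $\widehat g$ and $f$ are analytic near $P$. By Lemma~\ref{lem:parity}, $x\to-x$ is an exact isometry which reverses $f$.

We have shown that $g$ and $\Phi$ are analytic on $M$, and so are $\xi$ and $\eta$. In type I, the fields $W$, $\bar h$ and $dA$ are constructed from $g$ and $\xi$, so they are analytic on the orbit space $\Sigma$. In type II, $\omega=-g(\xi,\eta)/g(\eta,\eta)$ is a smooth quotient of analytic functions, hence analytic also where $\eta=0$ \cite{Malgrange}. With $\nu=\xi+\omega\eta$ we have $W^2=-g(\nu,\nu)$ and $dt=-W^{-2}g(\nu,\cdot)$. So the slices of constant $t$, and the fields on them, are analytic.

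Finally, $\xi$ and $\eta$ preserve $\widehat g$ and $S$. In Gaussian coordinates they therefore have no $x$ component and do not depend on $x$, so the reflection preserves them. The constructions just given, applied to $\widehat g$, show that it preserves $u$ and $\bar h$, and also $t$ in type II. It thus descends to a local isometry of $(\Sigma,\bar h)$ which preserves $u$ and reverses $v=uf$. \qed

\section{Field equations for the static solutions}
\label{app:weyl}

For the metric $\widetilde g=-e^{2U}dt^2+e^{-2U}[e^{2k}(d\varrho^2+dz^2)+\varrho^2d\varphi^2]$, Eqs.~\eqref{EFeq} reduce to the Weyl system, see e.g.\ \cite{BCC}. The functions $U$ and $\widetilde\phi$ must be harmonic in flat space and, with $\partial=\partial_\varrho-i\partial_z$,
\[
\partial k=\varrho\left[(\partial U)^2+\tfrac12(\partial\widetilde\phi)^2\right].
\]
In our case $U=\ln u+\frac12\ln f$ and $\widetilde\phi=-\sqrt{3/2}\,\ln f$. Both are harmonic, because each $\ln\mu_j$ is the potential of a uniform half-line. The equation for $k$ becomes
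\begin{equation}
\partial k=\varrho\left[(\partial\ln u)^2+\partial\ln u\,\partial\ln f+(\partial\ln f)^2\right]
=\frac\varrho4\sum_{i,j}c_{ij}\,\partial\ln\mu_i\,\partial\ln\mu_j .
\label{keq}
\end{equation}
From $2R_j\mu_j=\varrho^2+\mu_j^2$ we get $\partial\ln\mu_j=2/(\varrho-i\mu_j)$, and then
\[
\partial\ln X_{jl}=\partial\ln\mu_j+\partial\ln\mu_l-\frac\varrho2\,\partial\ln\mu_j\,\partial\ln\mu_l .
\]
We multiply by $-c_{jl}/2$ and sum. The linear terms drop out by \eqref{csum}, so the function $k$ of \eqref{ufk} solves \eqref{keq}. The imaginary part of \eqref{keq} is
\begin{equation}
\partial_zk=\varrho\left[\partial_\varrho\ln u\;\partial_z\ln(u^2f)+\partial_\varrho\ln f\;\partial_z\ln(uf^2)\right].
\label{kz}
\end{equation}

Finally, $\varrho^2=\mu_i(R_i+z-a_i)$ gives $X_{ij}=\mu_i(R_i+R_j+a_j-a_i)$. Comparing this with the same identity for $i\leftrightarrow j$, and using \eqref{csum}, we find
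\begin{equation}
\frac{\mu_j}{\mu_{j+1}}=\frac{R_j+R_{j+1}-(a_{j+1}-a_j)}{R_j+R_{j+1}+(a_{j+1}-a_j)},\qquad
e^{4k}=\prod_{i,j}\left[(R_i+R_j)^2-(a_i-a_j)^2\right]^{-c_{ij}} .
\label{ratio}
\end{equation}

\end{document}
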